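\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathcal}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\bcol}{$b$-\textsc{Coloring}\xspace}
\newcommand{\bchr}{$b$-\textsc{Chromatic Number}\xspace}

\title{Finding $b$-colorings in Sparse Graphs of Bounded Codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex coloring is a $b$-coloring if every color occurs on a vertex adjacent to all the remaining colors. The $b$-chromatic number is the largest number of colors in such a coloring. It is \NP-hard to compute, and the two main tractable cases are graphs of bounded clique-width and graphs of girth at least~7. The \bcol problem, in which the number of colors is prescribed, is \textsf{W[1]}-hard for tree-width and was only recently shown to be \FPT for the feedback edge number.

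We prove that, for every fixed $t$, the $b$-chromatic number can be computed in polynomial time on graphs containing neither $K_{2,t}$ nor the 1-subdivision of $K_{t,t}$ as a subgraph. On every nowhere dense class, our algorithm is \FPT parameterized by the codegree, i.e., the largest number of common neighbors of two vertices. For example, it handles all planar graphs without 4-cycles. We also show that \bcol is \FPT parameterized by tree-width plus codegree, which generalizes the result on the feedback edge number. Finally, neither of the two excluded subgraphs can be omitted. In particular, we prove that computing the $b$-chromatic number is \NP-hard on graphs of girth at least~5.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we are given a proper coloring of a graph and wish to save a color. If every vertex of some color class misses another color in its neighborhood, then the whole class can be recolored and one color disappears. This improvement is unavailable exactly when each class contains a \emph{$b$-vertex}, which is a vertex with a neighbor in every other class. \citet{IM99} called such colorings \emph{$b$-colorings}. The \emph{$b$-chromatic number} $\chi_b(G)$ is the maximum number of colors in a $b$-coloring of $G$, so it measures how early the improvement process can get stuck. See \citet{JP18} for a survey.

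Two decision problems have been studied, both with a graph $G$ and an integer $k$ as input. In \bchr we ask whether $\chi_b(G)\ge k$, and in \bcol we ask for a $b$-coloring with precisely $k$ colors. Both are \NP-complete \citep{IM99}, even on bipartite graphs \citep{KTV02} and on chordal graphs \citep{HSS12}. Excluding a single induced subgraph $H$ does not help unless $H$ is an induced subgraph of $P_4$ \citep{AELMMP26}.

Most positive results descend from the algorithm for trees by \citet{IM99}, and they follow two directions. The first one forbids short cycles: $\chi_b$ can be computed in polynomial time if the girth is at least~9 \citep{CFS12}, and even if it is at least~7 \citep{CLS15}. To our knowledge, the cases of girth 5 and 6 have remained open. The second direction bounds a width parameter. \citet{JLL24} solved \bcol in polynomial time on every class of bounded clique-width. However, the exponent grows with the width, and this is likely unavoidable already for path-width \citep{JLS23}. Recently, \citet{Bal25} found an \FPT algorithm parameterized by the feedback edge number, which is the number of edge deletions needed to reach a forest. See also \citet{BB26}, who transfer these results to $b^*$-colorings.

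The algorithms for trees, for large girth, and for few feedback edges all rely on the graph looking like a tree around almost every vertex. The purpose of this paper is to find out how much of this structure is really needed.

\subparagraph*{Our contribution.}
The \emph{codegree} of a graph is the maximum number of common neighbors of two distinct vertices. Let $K'_{t,t}$ be obtained from $K_{t,t}$ by subdividing every edge once. For $t\ge2$, we call a graph \emph{$t$-thin} if it has codegree at most $t$ and no subgraph isomorphic to $K'_{t,t}$.

In Section~\ref{sec:thin}, we prove that \emph{for every fixed $t$, the $b$-chromatic number of a $t$-thin graph can be computed in polynomial time}, see Theorem~\ref{thm:main}. Thin graphs may have unbounded clique-width and many short cycles through every vertex. The theorem and its proof have the following consequences.
\begin{itemize}
\item On every nowhere dense class, \bchr is \FPT parameterized by the codegree. This covers all proper minor-closed classes, so the problem is polynomial on planar graphs without 4-cycles. It is also polynomial on graphs of bounded degree. In contrast, \bcol is \NP-complete on planar graphs of maximum degree~4, see \citet{JL20}.
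\item \bcol is \FPT parameterized by tree-width plus codegree, see Theorem~\ref{thm:tw}. If the feedback edge number is $p$, then both of these parameters are at most $p+1$. Hence, this generalizes the main theorem of \citet{Bal25}, although without its explicit running time. It also answers his question about the feedback vertex number for graphs of bounded codegree.
\item \bchr is polynomial on graphs with no cycle of length 4 or 8. For fixed $p$, it is also polynomial on graphs that reach girth at least~9 after deleting $p$ edges. These graphs are 2-thin and $(p+2)$-thin, respectively.
\end{itemize}

In Section~\ref{sec:hard}, we show that both conditions in the definition of thin graphs are needed. The main result there is that \emph{\bchr is \NP-complete on graphs of girth at least~5}, see Theorem~\ref{thm:girth}. Such graphs have codegree at most~1. This leaves 6 as the only girth for which the complexity is unknown.

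\subparagraph*{Overview of our algorithm.}
In a $b$-coloring with $k$ colors, every $b$-vertex is a \emph{candidate}, i.e., it has degree at least $k-1$. Therefore, $\chi_b(G)$ is at most the \emph{$m$-degree} $m(G)$, the largest $k$ for which there are $k$ candidates. Already in a tree, $k$ candidates may be insufficient because of a \emph{pivot} \citep{IM99}. This is a vertex within distance two of all candidates that cannot take any color without spoiling one of them. The earlier algorithms describe the possible pivots explicitly and then eliminate them by case analysis.

We do not classify the obstructions. Instead, we show that they can all be confined to a set of bounded size. Suppose that $k$ is large, and let $D$ be a set of roughly $k$ candidates. In a thin graph, one can delete a bounded set $S$ so that no ball of radius two contains more than a small fraction of $D$. A \emph{seed} chooses the future $b$-vertices and colors a bounded set of further vertices, including all of $S$. The existence of a seed can be expressed by a first-order sentence. The core of the proof shows that every seed extends to a $b$-coloring. A separate argument deals with graphs of bounded $m$-degree.

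Two ingredients come from earlier work on $b$-colorings. Guessing a partial coloring that leaves each future $b$-vertex enough uncolored neighbors is the idea behind the $S$-profiles of \citet{Bal25}, and related precolorings appear in \citet{JL20} and \citet{AELMMP26}. Coloring one neighborhood at a time using Hall's theorem is also standard, see \citet{CJ11} and \citet{Bal25}.

\section{Preliminaries}\label{sec:prelims}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Graphs are finite and simple, and the input graph has $n\ge1$ vertices. Subgraphs are not necessarily induced. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $N[W]=\bigcup_{v\in W}N[v]$. For $Z\seq V(G)$ and $v\notin Z$, let $\Gamma_Z(v)$ be the set of vertices at distance at most two from $v$ in $G-Z$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

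\subparagraph*{Colorings and matchings.}
If $\chi$ is a partial coloring, then $\chi(W)$ is the set of colors used on $W$. A \emph{$b$-vertex} of $\chi$ is a colored vertex $v$ such that $\chi(N[v])$ contains all colors. A \emph{$k$-$b$-coloring} is a proper coloring of the whole graph with $k$ colors, each of which has a $b$-vertex. The improvement process from Section~\ref{sec:intro} finds some $b$-coloring in polynomial time.

\begin{proposition}[\citealp{JLL24}]\label{prop:tw}
\bcol is \FPT parameterized by tree-width plus the number of colors.
\end{proposition}

Repeated use of Hall's theorem gives the following well-known fact.

\begin{observation}\label{obs:hall}
Let $j\ge0$ be an integer. A bipartite graph with two parts of size $s$ and minimum degree at least $s/2+j$ has $j+1$ pairwise edge-disjoint perfect matchings, and they can be found in polynomial time.
\end{observation}

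\subparagraph*{Sparse classes and logic.}
A class $\ca C$ is \emph{nowhere dense} if there is a computable function $g$ such that, for every $r$, no graph in $\ca C$ contains a subgraph obtained from $K_{g(r)}$ by subdividing each edge at most $r$ times.\footnote{This is the effective version of the notion, which is the appropriate one for uniform algorithms.} If $t\ge g(3)^2$, then $K'_{t,t}$ contains $K_{g(3)}$ with each edge subdivided three times. Hence, a graph in $\ca C$ with codegree $\lambda$ is $\max\{2,\lambda,g(3)^2\}$-thin. Since $K'_{t,t}$ has tree-width $t$, a graph with tree-width $w$ and codegree $\lambda$ is $\max\{2,\lambda,w+1\}$-thin.

\begin{theorem}\label{thm:fo}
A first-order sentence $\varphi$ can be evaluated on a graph $G$ with unary predicates
\begin{enumerate}[(a)]
\item in time $n^{\ca O(|\varphi|)}$, by brute force;
\item in time $f(|\varphi|,w)\cdot n^{\ca O(1)}$ if $G$ has tree-width $w$ \citep{Cou90,Bod96};
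\item in time $f(|\varphi|)\cdot n^{\ca O(1)}$ if $G$ belongs to a fixed nowhere dense class \citep{GKS17}.
\end{enumerate}
Here $f$ denotes a computable function.
\end{theorem}

Within the same bounds, we can find values for the leading existential quantifiers of a true sentence, by fixing them one at a time with new unary predicates.

\section{Thin Graphs}\label{sec:thin}

This section is devoted to our two algorithmic results.

\begin{theorem}\label{thm:main}
A $b$-coloring of $G$ with $\chi_b(G)$ colors can be computed
\begin{enumerate}[(a)]
\item in polynomial time if $G$ is $t$-thin, for every fixed $t\ge2$;
\item in time $f(\lambda)\cdot n^{\ca O(1)}$ if $G$ belongs to a fixed nowhere dense class, where $\lambda$ is the codegree of $G$ and $f$ is computable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tw}
There is a computable function $f$ such that \bcol can be solved in time $f(w,\lambda)\cdot n^{\ca O(1)}$ on graphs with tree-width $w$ and codegree $\lambda$.
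\end{theorem}

Section~\ref{sub:setup} constructs the bounded set that contains the obstructions. Seeds are introduced in Section~\ref{sub:seeds} and extended to $b$-colorings in Section~\ref{sub:extend}. Section~\ref{sub:small} treats graphs of small $m$-degree, and Section~\ref{sub:finish} derives the two theorems. Throughout, $t\ge2$ and $G$ is a $t$-thin graph. In the lemmas, the exponent in ``polynomial time'' does not depend on $t$.

\subsection{Initial setup}\label{sub:setup}

Bounded codegree alone implies that few vertices are adjacent to a large part of a given set.

\begin{lemma}\label{lem:rich}
Let $s$ be a positive integer and let $R\seq V(G)$ satisfy $|R|\ge2ts^2$. Then fewer than $2s$ vertices have more than $|R|/s$ neighbors in $R$.
\end{lemma}
\begin{proof}
By inclusion--exclusion, $2s$ such vertices would together have more than $2|R|-t\binom{2s}{2}\ge|R|$ neighbors in $R$.
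\end{proof}

The next lemma is the only place where we use the absence of $K'_{t,t}$. It is an analogue of the balanced neighborhood separators of nowhere dense classes, see \citet{NO16} and \citet{Sie19}. Thin graphs need not be nowhere dense, so we give a direct proof.

\begin{lemma}\label{lem:separator}
For every rational $\eps\in(0,1)$, there is an integer $h$, computable from $t$ and $\eps$, with the following property. Given $R\seq V(G)$, we can find in polynomial time a set $S$ of at most $h$ vertices such that $|\Gamma_S(v)\cap R|\le\eps|R|$ for each $v\notin S$.
\end{lemma}
\begin{proof}
Let $q=\lceil 2t/\eps\rceil$, let $\gamma=\eps/\bigl(2\binom qt\bigr)$, let $s=\lfloor4t^3/\gamma\rfloor+1$, and let $h=2ts^2+q$. If $|R|<2ts^2$, we take $S=R$. Otherwise, let $Z$ be the set of vertices with more than $|R|/s$ neighbors in $R$, so $|Z|<2s$ by Lemma~\ref{lem:rich}. Let $Y$ be the set of vertices $v\notin Z$ with $|\Gamma_Z(v)\cap R|>\eps|R|$. We take $S=Y\cup Z$, and it remains to prove $|Y|<q$.

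Suppose that $Y$ contains $q$ vertices $y$, and consider the $q$ sets $\Gamma_Z(y)\cap R$. Their sizes sum to more than $q\eps|R|$. The elements lying in fewer than $t$ of the sets contribute at most $t|R|\le q\eps|R|/2$ to this sum. Thus, more than $\eps|R|/2$ elements lie in at least $t$ of the sets. By the pigeonhole principle, there are distinct $y_1,\dots,y_t\in Y$ such that $R'=R\cap\bigcap_i\Gamma_Z(y_i)$ has size at least $\gamma|R|$.

We build a copy of $K'_{t,t}$ in $G-Z$. Initially, let $W$ consist of $y_1,\dots,y_t$ and all vertices outside $Z$ adjacent to at least two of them. In each of $t$ rounds, we choose $p\in R'\sm N[W]$. For every $i\in[t]$, the vertices $p$ and $y_i$ have a common neighbor $z_i\notin Z$. We have $z_i\notin W$ because $p\notin N[W]$. In particular, $z_1,\dots,z_t$ are distinct. We add $p,z_1,\dots,z_t$ to $W$. At all times, $W\cap Z=\emptyset$ and $|W|\le t+t\binom t2+t(t+1)\le2t^3$. Hence,
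\[|N[W]\cap R|\le2t^3(1+|R|/s)\le4t^3|R|/s<\gamma|R|,\]
so $p$ can always be chosen. The $t$ rounds produce $K'_{t,t}$, a contradiction.
\end{proof}

We now fix constants depending only on $t$. Let $\theta=1/(1000t)$, let $\eps=\theta/(4t)$, and let $h$ be given by Lemma~\ref{lem:separator}. Then define, in this order,
\begin{gather*}
a=4ht/\theta,\qquad x=2h+2th^2+2a,\qquad c=(t+1)x,\\
r=8t^2+2(c+2h+x),\qquad \ell=x+2h(x+r).
\end{gather*}
Finally, let $k_0$ be sufficiently large compared with all of these. A suitable value can be computed from the inequalities below.

Until the end of Section~\ref{sub:extend}, we fix $k\ge k_0$ and a set $D$ of candidates with $k\le|D|\le k+c$. In particular, $|D|\le2k$.

A vertex adjacent to almost all of $D$ needs special care. It may lack only a few colors, and a set that is a small fraction of $D$ can still contain all of them. We therefore apply Lemma~\ref{lem:separator} twice.

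\begin{definition}\label{def:core}
A \emph{hub} is a vertex with more than $2k/3$ neighbors in $D$. There is at most one hub, since two would give $|D|>4k/3-t$. If it exists, we denote it by $u$ and set $R=D\sm N[u]$. Otherwise, $R=\emptyset$. Let $Q=R$ if $|R|<r$, and let $Q=\emptyset$ otherwise.

Let $S$ be the union of the sets obtained from Lemma~\ref{lem:separator} for $D$ and for $R$. The \emph{core} $X$ consists of $S$, all vertices with at least two neighbors in $S$, and all vertices with more than $|D|/a$ neighbors in $D$.
\end{definition}

We abbreviate $\Gamma_S(v)$ to $\Gamma(v)$, and we set $d=\theta k/(2ht)$.

\begin{observation}\label{obs:core}
We have $|S|\le2h$ and $|X|\le x$. Moreover:
\begin{enumerate}[(a)]
\item if $v\notin S$, then $|\Gamma(v)\cap D|\le\theta k/(2t)$ and $|\Gamma(v)\cap R|\le\eps|R|$;
\item if $v\notin X$, then $v$ has at most one neighbor in $S$ and at most $d$ neighbors in $D$;
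\item the hub, if it exists, belongs to $S$.
\end{enumerate}
\end{observation}
\begin{proof}
At most $t\binom{2h}2$ vertices have two neighbors in $S$, so $|X|\le x$ by Lemma~\ref{lem:rich}. Items (a) and (b) follow from the construction and $|D|\le2k$. By (a), a vertex outside $S$ has at most $\theta k/(2t)+2h$ neighbors in $D$, which gives (c).
\end{proof}

\subsection{Seeds}\label{sub:seeds}

It is convenient to name each color after its intended $b$-vertex. Thus, the set of colors will be a set $B$ of $k$ vertices.

\begin{definition}\label{def:seed}
Let $B\seq D\cup S$ have size $k$, let $P\supseteq B\cup X$, and let $\chi\colon P\to B$ be a proper coloring of $G[P]$ with $\chi(v)=v$ for all $v\in B$. The colors in $A=\chi(X)\cup(Q\cap B)$ are \emph{critical}, and the other colors are \emph{ordinary}. For $v\in B$, let $M_v=B\sm\chi(N[v])$. We call $(B,\chi)$ a \emph{seed} if:
\begin{enumerate}
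\item $|P\sm B|\le\ell$ and $\chi(P\sm B)\seq A$;\label{s:small}
\item $|N(v)\sm P|\ge|M_v|$ for each $v\in B$;\label{s:room}
\item $M_v\cap A=\emptyset$ for each $v\in B\cap S$.\label{s:critical}
\end{enumerate}
\end{definition}

Informally, $M_v$ is the set of colors that $v$ still lacks, and Property~\ref{s:room} says that there is room for them. Critical colors may be hard to place next to a vertex of $S$, so Property~\ref{s:critical} makes the seed responsible for doing so. Note that $|A|\le x+r$. The following is immediate from the definition of $A$ and Property~\ref{s:small}.

\begin{observation}\label{obs:ordinary}
If $p$ is an ordinary color of a seed, then $p\in D\sm X$ and $\chi^{-1}(p)=\{p\}$. Hence, for $v\in B$, we have $p\in M_v$ if and only if $p\notin N[v]$.
\end{observation}

We first check that a seed is necessary for a $b$-coloring.

\begin{lemma}\label{lem:necessary}
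If $D$ contains all candidates and $G$ has a $k$-$b$-coloring, then there is a seed.
\end{lemma}
\begin{proof}
Let $\psi$ be a $k$-$b$-coloring. Let $B\seq D$ contain one $b$-vertex of each color, and rename the colors so that $\psi(v)=v$ for $v\in B$. Let $A=\psi(X)\cup(Q\cap B)$. For each $v\in B\cap S$ and $p\in A$, choose a vertex of color $p$ in $N[v]$. Let $P$ consist of $B\cup X$ and these at most $2h(x+r)$ vertices, and let $\chi$ be the restriction of $\psi$ to $P$. Properties~\ref{s:small} and~\ref{s:critical} hold by construction. Property~\ref{s:room} holds because $\psi$ uses every color of $M_v$ on $N(v)\sm P$.
\end{proof}

If there are $c$ spare candidates, then a seed always exists. The reason is that we can afford to discard every candidate that the coloring of the core would spoil.

\begin{lemma}\label{lem:surplus}
If $|D|=k+c$, then a seed exists and can be found in polynomial time.
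\end{lemma}
\begin{proof}
Call the hub \emph{full} if it is adjacent to all of $D\sm X$. Let $X'=X\sm\{u\}$ if there is a full hub, and let $X'=X$ otherwise. We choose vertices $p_y\in D\sm(X\cup N(y))$ for $y\in X'$ that are pairwise distinct and non-adjacent.

If $X'$ contains the hub, we choose $p_u$ first. It has at most $d\le\theta k$ neighbors in $D$. Each other $y\in X'$ satisfies $|D\sm N(y)|\ge k/3$. From $D\sm N(y)$, we discard $X$, the vertices with more than $|D|/(100x)$ neighbors in $D$, and the closed neighborhoods of the vertices chosen so far. By Lemma~\ref{lem:rich}, we discard at most
\[x+200x+(1+\theta k)+x\bigl(1+|D|/(100x)\bigr)<k/3\]
vertices. We let $p_y$ be any vertex that remains.

Let $Z=X\cup\bigcup_{y\in X'}(N(y)\cap N(p_y))$. Then $|Z|\le(t+1)x=c$, and $Z$ contains no $p_y$. If there is no full hub, let $B$ consist of $k$ vertices of $D\sm Z$, including all $p_y$. Otherwise, let $B$ consist of $k-1$ such vertices and $u$. We set $P=B\cup X$, $\chi(v)=v$ for $v\in B$, and $\chi(y)=p_y$ for $y\in X'$.

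The only non-singleton color classes are the pairs $\{y,p_y\}$, so $\chi$ is proper. Property~\ref{s:small} is clear. A full hub has $M_u=\emptyset$. Every other $v\in B$ lies outside $Z$, which gives Property~\ref{s:critical}. For such a $v$, the set $N[v]$ contains no pair $\{y,p_y\}$. Since $|N[v]|\ge k$, we obtain $|M_v|=k-|N[v]\cap P|\le|N(v)\sm P|$, which is Property~\ref{s:room}.
\end{proof}

Although a seed colors at least $k$ vertices, it can be described by a bounded number of them.

\begin{lemma}\label{lem:formula}
The existence of a seed is expressed by a first-order sentence whose length is bounded by a computable function of $t$. The sentence uses unary predicates computable in polynomial time, and the values of its leading existential quantifiers determine the seed.
\end{lemma}
\begin{proof}
We use predicates for $D$, $S$, $X$, $Q$, and, for each $j\in[0,\ell]$, for the vertices of degree at least $k-1+j$. The sentence guesses the vertices of $(D\cup S)\sm B$, whose number is $|D\cup S|-k\le c+2h$. It also guesses a list of at most $\ell$ distinct vertices forming $P\sm B$, and a color in $B$ for each of them. In terms of these variables, the sets $B$, $P$, $A$ and the relations $\chi(v)=p$ and $p\in M_v$ are first-order definable. This lets us express all requirements except Property~\ref{s:room}.

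For $v\in B$, let $\rho(v)=|N[v]\cap P|-|\chi(N[v])|$. This is the number of listed vertices in $N(v)$ whose color also occurs in $N[v]$ on a vertex of $B$ or on an earlier listed vertex. Hence, $\rho(v)\le\ell$, and $\rho(v)=j$ is definable for each $j\in[0,\ell]$. Property~\ref{s:room} is equivalent to $\deg(v)\ge k-1+\rho(v)$ for all $v\in B$, which can be expressed using the degree predicates.
\end{proof}

\subsection{Extending a seed}\label{sub:extend}

Let us fix a seed $(B,\chi)$ with domain $P$. By Property~\ref{s:room}, we can choose, for each $v\in B$, a set $U_v\seq N(v)\sm P$ of size $|M_v|$. These sets may overlap. We define
\[U=\bigcup_{v\in B}U_v,\qquad U_S=\bigcup_{v\in B\cap S}U_v,\qquad L(w)=\{v\in B\sm S\mid w\in U_v\}\quad\text{for }w\in U.\]

An extension of $\chi$ to a subset of $P\cup U$ is \emph{valid} if it is proper and, for each $v\in B$, the colored vertices of $U_v$ have distinct colors from $M_v$. In a valid coloring of all of $P\cup U$, every vertex of $B$ is a $b$-vertex. Given a valid coloring, a color is \emph{available} for an uncolored vertex $w\in U$ if assigning it to $w$ preserves validity.

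Let $H_v$ be the bipartite graph between the uncolored vertices of $U_v$ and the colors of $M_v$ not yet used on $U_v$, in which each vertex is joined to its available colors. The two parts have the same size. Coloring according to a perfect matching of $H_v$ preserves validity, since the newly assigned colors are distinct.

The next lemma bounds the various reasons for which a color can be unavailable.

\begin{lemma}\label{lem:counts}
The following statements hold.
\begin{enumerate}[(a)]
\item Each $w\in V(G)\sm P$ has at most $\theta k$ neighbors in $P\cup U$.
\item For $w\in U$, we have $\bigl|\bigcup_{v\in L(w)}(B\sm M_v)\bigr|\le\theta k$. For $v\in B\sm S$, we have $|M_v|\ge(1-\theta)k$.
\item The sets $U_v$ with $v\in B\cap S$ are pairwise disjoint. For $v\in B\sm S$, we have $|U_v\cap U_S|\le2ht$. For $w\in U$, we have $\bigl|U_S\cap\bigcup_{v\in L(w)}U_v\bigr|\le\theta k$.
\item For $v\in B\sm S$, we have $\sum_{w\in U_v}(|L(w)|-1)\le\theta k/2$.
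\end{enumerate}
\end{lemma}
\begin{proof}
We repeatedly use Observation~\ref{obs:core} and the inclusions $B\sm S\seq D$ and $S\seq X\seq P$.

For (a), the vertex $w$ has at most $\ell+2h$ neighbors in $(P\sm B)\cup S$, at most $2ht$ in $U_S$, and at most $\theta k/(2t)$ in $B\sm S$. If it has a neighbor in $U_v$ for some $v\in B\sm S$, then $v\in\Gamma(w)\cap D$, and $U_v$ contains at most $t$ neighbors of $w$. This accounts for at most $\theta k/2$ further neighbors. The total is at most $3\theta k/4+\ell+2h+2ht\le\theta k$.

For (b), let $v\in B\sm S$ and let $p\notin M_v$ be an ordinary color. By Observation~\ref{obs:ordinary}, $p\in N[v]\cap(D\sm S)$. Thus, $p\in\Gamma(v)\cap D$, and $p\in\Gamma(w)\cap D$ for every $w\in U_v$. Both claims follow because $\theta k/(2t)+|A|\le\theta k$.

For (c), disjointness holds since a vertex outside $X$ has at most one neighbor in $S$. The second claim follows from the bound on the codegree. The third one follows from the second, as $|L(w)|\le d$ and $2htd=\theta k$.

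For (d), the sum counts pairs $(w,v')$ with $w\in U_v$ and $v'\in L(w)\sm\{v\}$. Each such $v'$ belongs to $\Gamma(v)\cap D$ and occurs in at most $t$ pairs.
\end{proof}

We color $U$ in three stages. The first stage turns the vertices of $B\cap S$ into $b$-vertices, starting with the hub.

\begin{lemma}\label{lem:stage1}
A valid coloring of $P\cup U_S$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
First, suppose that the hub $u$ exists, belongs to $B$, and has $M_u\ne\emptyset$. By Property~\ref{s:critical} and Observation~\ref{obs:ordinary}, $M_u=(R\cap B)\sm A$. This forces $|R|\ge r$, so $Q=\emptyset$ and $|A|\le x$. Since $|D\sm B|\le c+2h$, we obtain $|M_u|\ge|R|-(c+2h+x)\ge|R|/2$.

Suppose that $p\in M_u$ is unavailable for $w\in U_u$. No vertex of $U$ is colored yet, so $p\in N(w)$, or $p\in N[v]$ for some $v\in L(w)$. In both cases, there is a vertex
\[v\in N(w)\cap N[p]\cap(D\sm S).\]
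For a fixed $w$, this implies $p\in\Gamma(w)\cap R$, which leaves at most $\eps|R|$ possibilities for $p$. For a fixed $p$, the vertex $v$ lies in $\Gamma(p)\cap R$ or in $N(u)\cap N(p)$. Hence, there are at most $\eps|R|+t$ possibilities for $v$. Each of them differs from $u$, and so has at most $t$ neighbors in $U_u$. We have
\[t(\eps|R|+t)\le|R|/4\le|M_u|/2,\]
so $H_u$ has a perfect matching by Observation~\ref{obs:hall}. We use it to color $U_u$.

Next, we process the vertices $v\in B\cap S$ other than the hub, one at a time. By Lemma~\ref{lem:counts}(c), $U_v$ is still uncolored when $v$ is reached. By Observation~\ref{obs:ordinary}, $|M_v|\ge k-|A|-2k/3\ge k/4$. By Lemma~\ref{lem:counts}(a)--(c), at most $3\theta k$ colors of $M_v$ are unavailable for any $w\in U_v$.

Conversely, let $p\in M_v$. This color is ordinary by Property~\ref{s:critical}. Its current color class $C$ consists of $p$ and at most one vertex from each previously processed set. Hence, $|C|\le2h$ and $C\cap X=\emptyset$. If $p$ is unavailable for $w\in U_v$, then $w$ has a neighbor in
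\[C'=C\cup\bigl(N[C]\cap(B\sm S)\bigr).\]
We have $|C'|\le2h(1+d)$ and $v\notin C'$, so there are at most $2ht(1+d)\le2\theta k$ such vertices $w$. Since $3\theta k\le k/8\le|M_v|/2$, the graph $H_v$ has a perfect matching, and we use it to color $U_v$.
\end{proof}

A vertex $w\in U\sm U_S$ is \emph{shared} if $|L(w)|\ge2$, and \emph{private} otherwise. The second stage colors the shared vertices greedily, while keeping all color classes small.

\begin{lemma}\label{lem:stage2}
In polynomial time, we can compute a valid coloring of $P\cup U_S$ and all shared vertices in which each color class has size at most $k/(20t)$.
\end{lemma}
\begin{proof}
We start with the coloring from Lemma~\ref{lem:stage1}. By Lemma~\ref{lem:counts}(d), there are at most $\theta k^2/2$ shared vertices. We color them in non-increasing order of $|L(w)|$, and we stop using a color once it has been given to $\lceil k/(100t)\rceil$ of them. At most $50t\theta k=k/20$ colors are exhausted in this way.

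Consider the moment when $w$ is to be colored, and let $s=|L(w)|\ge2$. By Lemma~\ref{lem:counts}(d), each $U_v$ with $v\in L(w)$ contains at most $\theta k/(2(s-1))$ earlier shared vertices. Together, these vertices exclude at most $s\theta k/(2(s-1))\le\theta k$ colors. By Lemma~\ref{lem:counts}(a)--(c), at most $3\theta k$ further colors are unavailable. Since $4\theta k+k/20<k$, we can color $w$.

In the end, each color class has size at most $1+\ell+2h+\lceil k/(100t)\rceil\le k/(20t)$.
\end{proof}

The third stage colors the private vertices, again by matchings. Now the color classes become large, and one of them could dominate a set $U_v$ before we get to it. We prevent this with a potential function, following the method of pessimistic estimators \citep{Rag88}.

\begin{lemma}\label{lem:stage3}
A valid coloring of $P\cup U$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
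We start with the coloring from Lemma~\ref{lem:stage2}. For $v\in B\sm S$, let $U_v^*$ be the set of private vertices in $U_v$. These sets partition the uncolored part of $U$, and Lemma~\ref{lem:counts} gives
\[k\ge|U_v^*|\ge(1-\theta)k-2ht-\theta k/2\ge0.9k.\]
We color them one set at a time. A private vertex lies in only one set $U_v$, so a vertex $w$ and a color $p$ of $H_v$ are non-adjacent only if $w$ has a neighbor of color $p$.

For $v\in B\sm S$ and $p\in B$, let $\beta(v,p)$ be the sum of $|N(w)\cap U_v^*|$ over all private vertices $w$ currently colored with $p$. Let $\gamma(v)$ be the same sum over all currently uncolored private vertices. We maintain the invariant
\begin{equation}\label{eq:potential}
\Phi:=\sum_{v\in B\sm S}\ \sum_{p\in B}\Bigl(1+\frac1t\Bigr)^{\beta(v,p)}\Bigl(1+\frac8{kt}\Bigr)^{\gamma(v)}<2^{k/(10t)}.
\end{equation}
Initially, $\beta(v,p)=0$, and $\gamma(v)\le\theta k^2$ by Lemma~\ref{lem:counts}(a). Thus, $\Phi\le k^2e^{8\theta k/t}$, and \eqref{eq:potential} holds because $k$ is large. Since $(1+1/t)^t\ge2$, the invariant implies $\beta(v,p)<k/10$ for all $v$ and $p$.

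Let $U_z^*$ be the next set to be colored. Each $w\in U_z^*$ is non-adjacent to at most $\theta k$ colors of $H_z$. Now let $p$ be a color of $H_z$. At most $k/(20t)$ vertices had color $p$ before this stage, and none of them is $z$. Hence, $p$ is non-adjacent to at most $k/20+\beta(z,p)\le0.15k$ vertices of $U_z^*$. The minimum degree of $H_z$ is therefore at least $|U_z^*|/2+0.3k$. By Observation~\ref{obs:hall}, we can find at least $k/4$ pairwise edge-disjoint perfect matchings.

Suppose that we color $U_z^*$ by one of these matchings, chosen uniformly at random. Then a given vertex receives a given color with probability at most $4/k$. Fix a term $(v,p)$ of $\Phi$. The value $\gamma(v)$ decreases by $\delta=\sum_{w\in U_z^*}|N(w)\cap U_v^*|$. The value $\beta(v,p)$ increases by a random amount $Y$ with $\mathbb E[Y]\le4\delta/k$. At most one vertex receives $p$, and it differs from $v$, so $0\le Y\le t$. By convexity and $(1+1/t)^t\le3$, we have $(1+1/t)^Y\le1+2Y/t$. Consequently,
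\[\mathbb E\Bigl[\Bigl(1+\frac1t\Bigr)^{Y}\Bigr]\le1+\frac{8\delta}{kt}\le\Bigl(1+\frac8{kt}\Bigr)^{\delta}.\]
It follows that $\Phi$ does not increase in expectation. Hence, one of the matchings preserves \eqref{eq:potential}, and we find it by evaluating $\Phi$ for each of them.
\end{proof}

To color the rest of the graph, we need an assumption on the vertices of large degree. We say that $k$ is \emph{admissible} if $k\ge k_0$ and the vertices of degree at least $k$ induce a $(k/2)$-degenerate subgraph of $G$.

\begin{lemma}\label{lem:extend}
If $k$ is admissible, then every seed can be extended to a $k$-$b$-coloring of $G$ in polynomial time.
\end{lemma}
\begin{proof}
In the coloring from Lemma~\ref{lem:stage3}, every color already has a $b$-vertex. Order the uncolored vertices of degree at least $k$ so that each has at most $k/2$ neighbors before it. By Lemma~\ref{lem:counts}(a), each of them has at most $\theta k+k/2<k$ colored neighbors when its turn comes, so they can be colored greedily. The remaining vertices have degree less than $k$, and we color them greedily as well.
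\end{proof}

\subsection{Handling graphs of small $m$-degree}\label{sub:small}

Let $\mu=k_0+c$, and assume in this subsection that $m(G)<\mu$. We cannot simply test all $k<\mu$, because \bcol is \NP-complete for $k=3$ on graphs of bounded degree. Instead, we find a threshold $j$ such that all $k\ge j$ can be tested and $\chi_b(G)\ge j-1$.

Let $T$ be the set of vertices of degree at least $\mu$, and note that $|T|<\mu$. A vertex $v\notin T$ is \emph{dominated} if $N(v)\seq N(z)$ for some $z\in T$. For $j\in[\mu]$, let $I_j$ consist of $T$ and all vertices outside $T$ that have degree at least $j$ and are not dominated. Thus, $T=I_\mu\seq\dots\seq I_1$.

\begin{observation}\label{obs:greedy}
If $k\ge j$, then every proper partial $k$-coloring that is defined on all of $I_j$ extends greedily to a proper $k$-coloring of $G$.
\end{observation}
\begin{proof}
An uncolored vertex either has degree less than $k$, or it is dominated by some $z\in T$ and can take the color of $z$.
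\end{proof}

Let $g(s)=s+\mu^3(s+t\mu^2)+\mu^52^\mu$. The next lemma says that if $I_{j-1}$ is much larger than $I_j$, then we can create many $b$-vertices far from each other.

\begin{lemma}\label{lem:jump}
If $j\in[2,\mu]$ and $|I_{j-1}|>g(|I_j|)$, then a $b$-coloring with at least $j-1$ colors can be computed in time $\mu^{|I_j|}\cdot n^{\ca O(1)}$.
\end{lemma}
\begin{proof}
If $j=2$ or $G[I_j]$ is not $(j-2)$-colorable, then any $b$-coloring of $G$ will do. Otherwise, $j\ge3$ and we find a proper coloring of $G[I_j]$ with colors $[j-2]$ by brute force.

Let $W$ consist of $I_j\sm T$ and all vertices outside $T$ with at least two neighbors in $T$. Then $|W|\le|I_j|+t\mu^2$. Every ball of radius three in $G-T$ has at most $\mu^3$ vertices. Hence, more than $\mu^52^\mu$ vertices $v\in I_{j-1}\sm I_j$ are at distance at least three from $W$ in $G-T$. Each such $v$ has degree exactly $j-1$ and is not dominated. Moreover, each vertex of $N[v]\sm T$ lies outside $I_j$ and has at most one neighbor in $I_j$. This neighbor, if it exists, belongs to $T$, and we call it the \emph{anchor} of the vertex. A vertex without such a neighbor has anchor $\bot$.

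The \emph{type} of $v$ is the pair $(z,Y)$, where $z$ is the anchor of $v$ and $Y$ is the set of anchors of the vertices in $N(v)\sm T$. Since $j\ge3$, we have $Y\ne\emptyset$. There are at most $\mu2^\mu$ types. Therefore, we can greedily choose $v_1,\dots,v_{j-1}$ of the same type $(z,Y)$ at pairwise distance at least four in $G-T$. The sets $N[v_i]\sm T$ are disjoint, and there are no edges between them.

We give color $i$ to $v_i$. If $z=\bot$, let $C_i=[j]\sm\{i\}$. Otherwise, we recolor $z$ with $j$ and let $C_i=[j-1]\sm\{i\}$. To make $v_i$ a $b$-vertex, we need a bijection from $N(v_i)\sm T$ to $C_i$ in which no vertex receives the color of its anchor. By Hall's theorem, it exists unless all of these vertices have anchors of one and the same color from $C_i$. We exclude this possibility for all $i$ at once.
\begin{itemize}
\item If $\bot\in Y$ or $z\in Y$, then it is already excluded.
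\item Otherwise, if $|Y|\ge2$, we recolor one vertex of $Y$ with $j-1$.
\item Otherwise, $Y=\{z'\}$ for some $z'\in T\sm\{z\}$. Since $v_i$ is not dominated by $z'$, we have $z\ne\bot$ and $zz'\notin E(G)$. We recolor $z'$ with $j$, which is not in $C_i$.
\end{itemize}
In each case the coloring stays proper. We now color the sets $N(v_i)\sm T$ and apply Observation~\ref{obs:greedy}. The result is a proper $j$-coloring of $G$ in which the colors $1,\dots,j-1$ have $b$-vertices. If $j$ has a $b$-vertex too, we are done. If not, we recolor each vertex of color $j$ with a color from $[j-1]$ missing in its neighborhood, and obtain a $(j-1)$-$b$-coloring.
\end{proof}

\subsection{Finishing the proofs}\label{sub:finish}

We first summarize what Sections~\ref{sub:setup}--\ref{sub:extend} give for a single value of $k$.

\begin{lemma}\label{lem:decide}
Let $k$ be admissible. Using polynomial time and one application of Theorem~\ref{thm:fo} to a sentence of length bounded in terms of $t$, we can find a $k$-$b$-coloring of $G$ or conclude that none exists. If there are at least $k+c$ candidates, then a $k$-$b$-coloring exists.
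\end{lemma}
\begin{proof}
With fewer than $k$ candidates, there is no $k$-$b$-coloring. With at least $k+c$ candidates, we let $D$ consist of $k+c$ of them and apply Lemmas~\ref{lem:surplus} and~\ref{lem:extend}. Otherwise, we let $D$ be the set of all candidates. By Lemmas~\ref{lem:necessary} and~\ref{lem:extend}, a $k$-$b$-coloring exists if and only if a seed does. We search for a seed using Lemma~\ref{lem:formula}, and extend it if we find one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (b), $G$ is $t$-thin for some $t$ computable from $\lambda$, see Section~\ref{sec:prelims}. We describe one algorithm for both cases.

Suppose that $m(G)\ge\mu$. Let $k^*$ be the largest $k$ such that at least $k+c$ vertices have degree at least $k-1$. Then $k^*\ge m(G)-c\ge k_0$. We claim that every $k\ge k^*$ is admissible. By the maximality of $k^*$, at most $k+c\le2k$ vertices have degree at least $k$. Suppose that a non-empty set $W$ of them induces a graph of minimum degree greater than $k/2$. Then $|W|>k/2$, and every vertex of $W$ has more than $|W|/4$ neighbors in $W$. This contradicts Lemma~\ref{lem:rich} with $s=4$. Hence, we can apply Lemma~\ref{lem:decide} to each $k\in[k^*,m(G)]$. It succeeds for $k^*$, and we return the coloring with the most colors.

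Now suppose that $m(G)<\mu$. Define $s_\mu=\mu$ and $s_{i-1}=g(s_i)$ for $i\in[2,\mu]$. Starting with $j=\mu$, we decrease $j$ by one as long as $j\ge2$ and $|I_{j-1}|\le s_{j-1}$. At the end, $|I_j|\le s_j$, and either $j=1$ or $|I_{j-1}|>g(|I_j|)$.

Let $k\in[j,\mu]$. By Observation~\ref{obs:greedy}, $G$ has a $k$-$b$-coloring if and only if some set of at most $s_j+k^2$ vertices containing $I_j$ has a proper $k$-coloring with a $b$-vertex of every color. Given a predicate for $I_j$, this is expressed by a first-order sentence of length bounded in terms of $t$. If some $k\in[j,\mu]$ passes this test, we return a coloring for the largest one. Otherwise, $\chi_b(G)\le j-1$. In particular, $j\ge2$, and Lemma~\ref{lem:jump} provides an optimal $b$-coloring.

The running times follow from Theorem~\ref{thm:fo}(a) and~(c).
\end{proof}

Note that the proof also gives $\chi_b(G)\ge m(G)-\mu$ for every $t$-thin graph $G$.

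\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We compute $w$ by the algorithm of \citet{Bod96}. The graph is $w$-degenerate and $t$-thin for $t=\max\{2,\lambda,w+1\}$. If $k<\max\{k_0,2w\}$, we use Proposition~\ref{prop:tw}. Otherwise, $k$ is admissible, and we use Lemma~\ref{lem:decide} with Theorem~\ref{thm:fo}(b).
\end{proof}

\section{Hardness Beyond Thin Graphs}\label{sec:hard}

We now show that each of the two conditions defining thin graphs is insufficient on its own. Our main goal is the following theorem.

\begin{theorem}\label{thm:girth}
\bchr is \NP-complete on graphs of girth at least 5, even if $k=m(G)$.
\end{theorem}

Both reductions below produce \emph{tight} instances in the sense of \citet{HSS12}: there are exactly $k$ candidates, and each has degree exactly $k-1$. Then $m(G)=k$, so $\chi_b(G)\ge k$ if and only if there is a $k$-$b$-coloring. Moreover, a proper $k$-coloring is a $b$-coloring if and only if it is injective on the set of candidates and on the closed neighborhood of each candidate. Membership in \NP is clear.

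\subsection{Graphs of girth five}

The idea is to create many pivots simultaneously, each of them restricted to the same three colors. We begin with an auxiliary graph.

\begin{lemma}\label{lem:lift}
For $q\ge2$, we can construct in time polynomial in $q$ a graph $L$ of girth at least 5, together with a partition of $V(L)$ into $q$ independent sets, such that every vertex has exactly one neighbor in each part other than its own.
\end{lemma}
\begin{proof}
The $i$-th part is $\{i\}\times\mathbb Z_{q^2}$. For $i<j$, we choose a shift $\sigma_{ij}=-\sigma_{ji}\in\mathbb Z_{q^2}$ and join $(i,y)$ to $(j,y+\sigma_{ij})$ for every $y$. No vertex has two neighbors in one part. Hence, a cycle of length 3 or 4 in $L$ projects to a cycle of the same length in $K_q$ along which the shifts sum to zero.

We choose the shifts one at a time. The edge $ij$ lies in $(q-2)^2$ cycles of length 3 or 4 in $K_q$. Each of them whose other shifts are already fixed forbids one value of $\sigma_{ij}$, so some value is always allowed.
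\end{proof}

The next lemma provides the future neighborhoods of the pivots, and lets us prescribe which of them intersect.

\begin{lemma}\label{lem:codes}
Given a graph $F$ on $[q]$ with at least one edge, we can construct in polynomial time a graph $G_0$ of girth at least 5 and sets $V_1,\dots,V_q\seq V(G_0)$ such that:
\begin{enumerate}[(a)]
\item $|N_{G_0}[v]\cap V_i|=1$ for all $v\in V(G_0)$ and $i\in[q]$;
\item for $i\ne j$, we have $|V_i\cap V_j|=1$ if $ij\in E(F)$, and $V_i\cap V_j=\emptyset$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For each edge $e=ij$ of $F$, we create a star with center $z_e$ and a leaf $y_{e,l}$ for each $l\in[q]\sm\{i,j\}$. We put $z_e$ into both $V_i$ and $V_j$, and we put $y_{e,l}$ into $V_l$.

For each such $e$ and each two-element set $\{l,l'\}\seq[q]\sm\{i,j\}$, we add a new copy of the graph $L$ from Lemma~\ref{lem:lift}, and put its parts into $V_1,\dots,V_q$, respectively. We delete one edge $vv'$ of this copy with $v\in V_l$ and $v'\in V_{l'}$, and we add the edges $vy_{e,l'}$ and $v'y_{e,l}$.

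Item (b) holds because only the centers belong to two sets. Item (a) is clear for the centers. It holds in the copies of $L$ because each lost neighbor is replaced by one from the same set. The closed neighborhood of $y_{e,l}$ meets $V_l$ in $y_{e,l}$, meets $V_i$ and $V_j$ in $z_e$, and meets each other $V_{l'}$ in the copy created for $e$ and $\{l,l'\}$.

Finally, the stars form a forest. Thus, any cycle not contained in one copy of $L$ crosses some copy between the ends of its deleted edge. This takes at least four edges inside the copy and two edges leaving it. Hence, $G_0$ has girth at least 5.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We reduce from \textsc{3-Coloring}. Let $F$ be a graph on $[q]$ with at least one edge, and apply Lemma~\ref{lem:codes}. Let $D$ consist of $V(G_0)$ and three new vertices $p_1,p_2,p_3$, and let $k=|D|$. For each $i\in[q]$, we add a vertex $w_i$ with neighborhood $V_i$. Each vertex of $D$ now has degree at most $k-2$, and we attach leaves to it until its degree is $k-1$. Let $G$ be the resulting graph. Since $\deg(w_i)\le k-3$, the instance is tight and $D$ is its set of candidates.

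A cycle of length at most 4 in $G$ would have to contain some $w_i$. Its two neighbors on the cycle lie in $V_i$, and they are adjacent or have a common neighbor other than $w_i$. An edge between them or a common neighbor in $G_0$ contradicts Lemma~\ref{lem:codes}(a). A common neighbor $w_j$ contradicts Lemma~\ref{lem:codes}(b). Thus, $G$ has girth at least 5.

Suppose that $\psi$ is a $k$-$b$-coloring of $G$. Let $i\in[q]$ and $v\in V(G_0)$, and let $v'$ be the vertex in $N_{G_0}[v]\cap V_i$. Both $v$ and $w_i$ belong to $N_G[v']$, so $\psi(w_i)\ne\psi(v)$. Since all colors occur on $D$, we obtain $\psi(w_i)\in\{\psi(p_1),\psi(p_2),\psi(p_3)\}$. If $ij\in E(F)$, then $w_i$ and $w_j$ have a common neighbor in $D$, so their colors differ. Hence, $F$ is 3-colorable.

Conversely, let $\phi\colon[q]\to[3]$ be a proper coloring of $F$. We give distinct colors to the vertices of $D$, and we give $w_i$ the color of $p_{\phi(i)}$. By Lemma~\ref{lem:codes}(b), no color is repeated in the closed neighborhood of any $v\in D$. The leaves at $v$ then receive the colors that $v$ lacks, one each. Every edge has an end in $D$, so the coloring is proper, and it is a $k$-$b$-coloring.
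\end{proof}

\subsection{Graphs of unbounded codegree}

For completeness, we verify that the bound on the codegree is needed in both parts of Theorem~\ref{thm:main}. The use of three stars to supply three $b$-vertices follows \citet{HSS12}.

\begin{proposition}\label{prop:apex}
\bchr is \NP-complete on graphs that become planar after deleting three vertices. These graphs form a nowhere dense class and do not contain $K'_{6,6}$.
\end{proposition}
\begin{proof}
Such graphs have no $K_8$ minor. They do not contain $K'_{6,6}$, because deleting three vertices from it leaves a subdivision of $K_{3,3}$.

We reduce from \textsc{3-Coloring} of planar graphs \citep{GJS76}. Let $F$ be a planar graph with $q$ vertices, and let $k=2q+3$. We add to $F$ a set $T$ of three vertices and three disjoint stars with $k-1$ leaves each. For each $v\in V(F)$, we add two adjacent vertices $y_v,z_v$ and a set $J_v$ of $k-5$ vertices adjacent to both. We join $y_v$ to $v$ and to two new leaves, and we join $z_v$ to all of $T$. Deleting $T$ leaves a planar graph. The instance is tight, and its candidates are the vertices $y_v$ and $z_v$ and the three centers.

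In a $k$-$b$-coloring, each of $N[y_v]$ and $N[z_v]$ contains every color exactly once. Since $N[z_v]\sm N[y_v]=T$ and $v\in N[y_v]\sm N[z_v]$, the color of $v$ occurs on $T$. Hence, $F$ is 3-colorable.

Conversely, start with a proper coloring of $F$ by $[3]$. We use all three colors on $T$, on the centers of the stars, and on each triple formed by $v$ and the two leaves of $y_v$. The vertices $y_v$ and $z_v$ receive pairwise distinct colors from $[4,k]$, and $J_v$ receives the $k-5$ colors of $[4,k]$ not used on $y_v$ and $z_v$. Finally, the leaves of each star receive all colors other than that of its center. This is a $k$-$b$-coloring.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The tractability of the $b$-chromatic number on trees extends to all graphs that exclude $K_{2,t}$ and $K'_{t,t}$, and it fails if either of these subgraphs is allowed. In particular, the parameterized hardness of \bcol for tree-width requires pairs of vertices with many common neighbors.

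The most natural remaining question is the complexity of \bchr on graphs of girth~6. Our reduction depends on 5-cycles. Our algorithm does not apply either, because $K'_{t,t}$ has girth~8. For the same reason, Theorem~\ref{thm:main} does not contain the cases of girth 7 and 8 of the theorem of \citet{CLS15}, and a common generalization would be interesting.

Finally, the exponent in Theorem~\ref{thm:main}(a) depends on $t$ only through the evaluation of first-order sentences. Is \bchr on $t$-thin graphs \FPT parameterized by $t$, or is the search for a seed \textsf{W[1]}-hard?

\end{document}
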